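\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathcal H}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\sys}{Sys}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Relative systoles by ordering a cover]
{The relative systolic inequality by ordering a finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Katz, Katz, Sabourau, Shnider and Weinberger showed
that~$\sys(X,\phi)^2\leq 8\area(X)$ for every~$\phi$--essential
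Riemannian $2$--complex~$X$.  We give a short proof of a stronger
statement: around some point of~$X$, every sphere of
radius~$r<\frac12\sys(X,\phi)$ has length at least~$2r$.  The proof
replaces the almost minimal separating sets of Papasoglu and
Nabutovsky by the best ordering of finitely many balls.  It needs no
approximation, no error terms, and no regularity of spheres.
\end{abstract}

\maketitle

\tableofcontents

\section{Relative systoles and lengths of spheres}

We give a short proof of the relative systolic inequality of K.~Katz,
M.~Katz, S.~Sabourau, S.~Shnider and S.~Weinberger~\cite{KKSSW}, in
the local form conjectured in their paper.  We begin with the
definitions.

Let~$X$ be a finite connected complex with a piecewise smooth
Riemannian metric.  Let~$\phi\co\pi_1(X)\to G$ be a homomorphism to an
arbitrary group, and let~$X\to K(G,1)$ be the corresponding
classifying map.  We write~$B(x,r)$ and~$S(x,r)$ for the sets of
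points at distance less than~$r$, and exactly~$r$, from~$x$.  Length
and area of subsets are the Hausdorff measures~$\HH^1$ and~$\HH^2$.

\begin{definition}
A~$2$--complex~$X$ is \emph{$\phi$--essential} if its classifying map
is not homotopic to a map with image in the~$1$--skeleton.
\end{definition}

\begin{definition}
The \emph{relative systole}~$\sys(X,\phi)$ is the minimal length of a
loop with nontrivial image under~$\phi$.  A loop realizing the minimum
is called \emph{$\phi$--systolic}.  We omit~$\phi$ when it is the
identity.
\end{definition}

\begin{theorem}
\label{thm:main}
Every~$\phi$--essential piecewise Riemannian~$2$--complex~$X$ contains
a point~$x$ such that
\[
\length S(x,r)\geq 2r
\qquad\text{for all } 0<r<\tfrac12\sys(X,\phi).
\]
\end{theorem}

Integration in~$r$ gives the systolic inequality.

\begin{corollary}
\label{cor:main}
At this point~$x$ we have~$\area B(x,r)\geq r^2$ for
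all $r\leq\frac12\sys(X,\phi)$.  In particular,
\[
\sys(X,\phi)^2\leq 4\area(X).
\]
\end{corollary}

This contains the main inequality of~\cite[Corollary~1.5]{KKSSW},
where the constant is~$8$, as well as~\cite[Theorem~1.6]{KKSSW}.  The
bound for balls is the conjectured ``GG-property'' of that paper,
with~$C=1$.  The complete proof is in
Sections~\ref{sec:lift}--\ref{sec:proof}.

The last two sections recover the remaining theorems of~\cite{KKSSW},
and play no part in the proof of Theorem~\ref{thm:main}.  A second
application of our argument gives the following result, which is
obtained in~\cite[Theorem~1.8]{KKSSW} conditionally on the
GG-property.

\begin{theorem}
\label{thm:three}
Every closed Riemannian~$3$--manifold~$M$ with finite nontrivial
fundamental group contains a point~$x$ with~$\vol B(x,r)\geq\frac13
r^3$ for all~$r\leq\frac12\sys(M)$.  In
particular,~$\sys(M)^3\leq24\vol(M)$.
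\end{theorem}

In~\cite{KKSSW} the systolic inequality is deduced from an estimate
for almost minimal complexes.  We have no need of that estimate, but
we include it for completeness, in a sharper form.  Let~$\sigma_*(G)$
be the infimum of the systolic area~$\area(X)/\sys(X,\phi)^2$ over
all~$\phi$--essential $2$--complexes, with~$\phi$ taking values
in~$G$.

\begin{theorem}
\label{thm:min}
Let~$\varepsilon>0$.  Among the essential pairs~$(X,\phi)$ of systolic
area at most~$\sigma_*(G)+\varepsilon$, take one whose first Betti
number is least.  Then every point~$x$ of a~$\phi$--systolic loop
satisfies $\area B(x,r)\geq\frac12r^2$ for
all~$r\leq\frac12\sys(X,\phi)$.
\end{theorem}

The lower bound in~\cite[Theorem~1.4]{KKSSW}
is~$(r-\varepsilon^{1/3})^2/(2+\varepsilon^{1/3})$,
for~$r\geq\varepsilon^{1/3}$.

\section{Earlier proofs of the inequality}

For the absolute systole of a surface, the estimate of
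Theorem~\ref{thm:main} goes back to J.~Hebda~\cite{He} and to
Y.~Burago and V.~Zalgaller~\cite{BZ}.  There any point of a systolic
loop will do.  For a complex this is false, as one sees by attaching a
circle, and the difficulty is to find the point~$x$.

M.~Gromov~\cite{Gr} treated essential complexes by filling techniques.
For $2$--complexes, M.~Katz, Y.~Rudyak and S.~Sabourau~\cite{KRS} used
the Reeb graph and the Grushko decomposition instead.  The proof
in~\cite{KKSSW} passes to an almost minimal complex of least Betti
number, performs surgery on a ball, and integrates a differential
inequality.

The simplest earlier approach known to us is that of
P.~Papasoglu~\cite{Pa}, as refined by A.~Nabutovsky~\cite{Na}.  It is
related to L.~Guth's use of minimal hypersurfaces~\cite{Gu}.  One
takes a set~$Z$ of almost least measure which cuts~$X$ into small
pieces.  The part of~$Z$ in a ball can be exchanged for the bounding
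sphere, so~$Z$ is locally small when~$X$ is.  By induction, $X$ has
small width.  An argument of R.~Karasev, given in~\cite{Na} and based
on work of A.~Schwarz~\cite{Sc}, then bounds the systole by the width.
The constants~$4$ and~$24$ above are those of~\cite{Na}.  That paper
deals with the absolute systole, but its proof adapts to give
Corollary~\ref{cor:main}.  S.~Avvakumov, A.~Balitskiy, A.~Hubard and
R.~Karasev~\cite{ABHK} gave a combinatorial version, which counts
vertices.  It dispenses with width, and works with sets over which a
covering is trivial, as we do.

\begin{remark}
We keep Papasoglu's exchange, Nabutovsky's idea of letting the radius
depend on the center, and Schwarz's lemma.  What we remove is the
variational problem.

In~\cite{Na} the infimum is taken over all separating subpolyhedra.
To remain in this class after an exchange, one smooths the distance
functions and applies Sard's theorem.  Since the infimum need not be
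attained, one works with almost minimizers, and the errors must be
controlled uniformly in the center of the ball.

Here we fix finitely many balls first, and minimize only over their
orderings.  The exchange becomes the operation of moving one ball to
the front of the list.  A minimum exists because there are finitely
many orderings, and the resulting inequality is exact.  The spheres
may be arbitrary closed sets of finite length, which is why
Theorem~\ref{thm:main} holds for every radius.  The lemmas on width
and on centers of metric graphs in~\cite{Na} are not needed either.
\end{remark}

Ordering a cover to obtain a partition, and then restoring an
expensive piece to the set it came from, is a device that N.~Bansal
et al.~\cite{BFK} used in an algorithm for graph partitioning.  We
have not seen it used in systolic geometry.  A criterion for small
width in terms of boundaries, close in spirit to
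Proposition~\ref{prop:two} below, appears in~\cite[Section~3]{Pa}.
Finally, we make no claim to the best constant:
\cite[Remark~8.3]{KKSSW} suggests that the surgery method can be
refined to give~$8/\pi$, which our argument does not reach.

\section{Liftable sets and essentialness}
\label{sec:lift}

From now on~$\phi$ is nontrivial and~$s=\sys(X,\phi)$.
Let~$p\co\wt X\to X$ be the covering associated with~$\ker\phi$,
equipped with the lifted length metric.  Its deck group is the
image~$H$ of~$\phi$.  It acts simply transitively on each fiber, and
distinct points of a fiber are at least~$s$ apart.

\begin{definition}
A subset of~$X$ is \emph{liftable} if~$p$ has a continuous section
over it.
\end{definition}

\begin{lemma}
\label{lem:lift}
The following sets, and all their subsets, are liftable:
\begin{enumerate}
\item[(a)] a ball~$B(x,s/2)$;
\item[(b)] a disjoint union of liftable sets, each open in the union;
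\item[(c)] a union of two closed liftable sets with at most one common
point.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), a ball of radius~$s/2$ about a preimage of~$x$ maps onto
$B(x,s/2)$.  It is disjoint from its translates, so it maps
homeomorphically.  For~(b), take the union of the sections.  For~(c),
do the same, after moving one section by a deck transformation so that
the two agree at the common point.
\end{proof}

The next lemma is classical~\cite{Sc}.  It is the only topology we
need.

\begin{lemma}
\label{lem:genus}
If~$X$ is a union of~$n\geq2$ liftable sets, then its classifying map
is homotopic to a map into the~$(n-1)$--skeleton of~$K(G,1)$.
\end{lemma}

\begin{proof}
Call the sets~$A_i$, and let~$\wt A_i$ be the image of a section
over~$A_i$.  It is open in~$p^{-1}(A_i)$, so it lies in the open set
\[
V_i=\bigl\{y\in\wt X :
d(y,\wt A_i)<d\bigl(y,\,p^{-1}(A_i)\setminus\wt A_i\bigr)\bigr\}.
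\]
The translates~$hV_i$, $h\in H$, are pairwise disjoint.
Put~$h_i(y)=h$ for~$y\in hV_i$.  Let~$(u_i)$ be a partition of unity
on~$X$ subordinate to the open cover by the sets~$p(V_i)$.  Then
\[
y\mapsto \sum_{i=1}^n u_i(p(y))\,h_i(y)
\]
is an~$H$--equivariant map from~$\wt X$ to the join~$J$ of~$n$ copies
of the discrete set~$H$.  The group~$H$ acts freely on~$J$,
and~$Q=J/H$ is a complex of dimension~$n-1$ (a graph when~$n=2$).  By
equivariance,~$\phi$ factors as~$\pi_1(X)\to\pi_1(Q)\to G$.  Hence the
classifying map is homotopic to a composition~$X\to Q\to K(G,1)$, in
which the second map can be taken cellular.
\end{proof}

\section{Ordering a cover by balls}
\label{sec:order}

Think of the balls in the next lemma as a pile of opaque disks.  We
stack them so that as little boundary as possible is visible from
above.

\begin{lemma}
\label{lem:order}
Let a metric space~$A$ be covered by open balls $B_1,\dots,B_N$, with
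corresponding spheres~$S_1,\dots,S_N$.  Let~$\mu$ be a Borel measure
which is finite on each~$S_i$.  Then there is a closed
set~$Z\subset\bigcup_iS_i$ such that~$A\setminus Z$ is covered by
pairwise disjoint open sets~$U_i\subset B_i$, and
\begin{equation}
\label{eq:order}
\mu(Z\cap B_i)\leq\mu(S_i)\qquad\text{for all } i.
\end{equation}
\end{lemma}

\begin{proof}
Among the~$N!$ orderings of the balls, choose one which minimizes the
measure of the closed set
\[
Z=\bigcup_i\Bigl(S_i\setminus\bigcup_{j<i}B_j\Bigr).
\]
Moving~$B_i$ to the front of the list changes~$Z$
into~$(Z\setminus B_i)\cup S_i$.  This does not decrease the measure,
which proves~\eqref{eq:order}.

The sets~$U_i=B_i\setminus\bigcup_{j<i}(B_j\cup S_j)$ are open and
pairwise disjoint.  Given~$y\in A$, take the first~$i$
with~$y\in B_i\cup S_i$.  Then~$y\in U_i$ if~$y\in B_i$, and~$y\in Z$
if~$y\in S_i$.
\end{proof}

\section{Proof of the systolic inequality}
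\label{sec:proof}

We use the coarea inequality
\begin{equation}
\label{eq:coarea}
\int_0^r\HH^{k-1}\bigl(E\cap S(x,t)\bigr)\,dt
\leq\HH^k\bigl(E\cap B(x,r)\bigr)
\end{equation}
in two standard cases.  For~$k=1$, where~$\HH^0$ counts points, it
holds for every compact set~$E$; see~\cite[2.10.25]{Fe}.  For~$E=X$
and~$k=\dim X$, it follows from the coarea formula~\cite[3.2.22]{Fe}
on each simplex.

\begin{proposition}
\label{prop:two}
Let~$A\subset X$ be compact.  Suppose that each~$x\in A$ admits a
radius~$r\in(0,s/2)$ with~$\length(A\cap S(x,r))<2r$.  Then~$A$ is a
union of two liftable sets.
\end{proposition}

\begin{proof}
We take balls and spheres in~$A$, with the distance of~$X$.  For
each~$x$ and its radius~$r$, choose~$c\in(0,r)$
with~$\length S(x,r)<2(r-c)$.  Finitely many of the small
balls~$B(x_i,c_i)$ cover~$A$.  Apply Lemma~\ref{lem:order} to the
large balls~$B_i=B(x_i,r_i)$, with~$\mu=\length$.  The
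set~$A\setminus Z$ is liftable by Lemma~\ref{lem:lift}(a) and~(b).  It
remains to lift~$Z$.

By~\eqref{eq:order}, we have~$\length(Z\cap B_i)<2(r_i-c_i)$.
By~\eqref{eq:coarea} with~$k=1$, there is
therefore~$t_i\in(c_i,r_i)$ such that~$S(x_i,t_i)$ contains at most
one point of~$Z$.  The closed sets
\[
D_i=\{z\in Z: d(z,x_i)\leq t_i\}
\]
are liftable and cover~$Z$.  Suppose that~$F=D_1\cup\dots\cup D_{i-1}$
is liftable.  Then~$F\cup D_i$ is the union of the closed liftable
sets~$F\setminus B(x_i,t_i)$ and~$D_i$, which meet only
in~$Z\cap S(x_i,t_i)$.  So~$F\cup D_i$ is liftable by
Lemma~\ref{lem:lift}(c).  By induction,~$Z$ is liftable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}]
If no point has the property stated in the theorem, then
Proposition~\ref{prop:two} applies to~$A=X$.  By
Lemma~\ref{lem:genus}, the complex~$X$ is then not~$\phi$--essential.
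This proves the theorem.  For~$r\leq s/2$,
inequality~\eqref{eq:coarea} now gives
\[
\area B(x,r)\geq\int_0^r2t\,dt=r^2,
\]
and the case~$r=s/2$ yields~$s^2\leq4\area(X)$.
\end{proof}

\section{Volume of balls in~$3$--manifolds}

In a closed Riemannian~$3$--manifold, almost every sphere about a
given point is~$(\HH^2,2)$--rectifiable, and~\eqref{eq:coarea} holds
with~$k=2$ for every compact~$(\HH^2,2)$--rectifiable set~$E$.  Both
facts are contained in~\cite[3.2.22]{Fe}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take~$X=M$, $G=\pi_1(M)$ and~$\phi=\mathrm{id}$.  The universal cover
of~$M$ is a homotopy~$3$--sphere, and deck transformations preserve
its orientation by the Lefschetz theorem.  Thus~$M$ is orientable,
$\pi_2(M)=0$, and a generator of~$\pi_3(M)=\Z$ has degree~$\pm|G|$.
We can build~$K(G,1)$ from~$M$ by attaching a~$4$--cell along this
generator, followed by cells of higher dimension.  So~$[M]$ has
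order~$|G|>1$ in~$H_3(K(G,1);\Z)$.  By Lemma~\ref{lem:genus}, the
manifold~$M$ is not a union of three liftable sets.

By~\eqref{eq:coarea}, it suffices to find~$x$
with~$\area S(x,r)\geq r^2$ for almost all~$r<s/2$.  Suppose there is
none.  Then each~$x$ admits~$0<c<r<s/2$ such that~$S(x,r)$ is
rectifiable and has area less than~$(r-c)^2$.  Cover~$M$ by finitely
many balls~$B(x_i,c_i)$.  Apply Lemma~\ref{lem:order} to the
balls~$B_i=B(x_i,r_i)$, with~$\mu=\area$.  We obtain a compact
rectifiable set~$Z$ with liftable complement.

Given~$z\in Z$, choose~$i$ with~$z\in B(x_i,c_i)$ and
put~$R=r_i-c_i$.  Since~$B(z,R)\subset B_i$, we have
\[
\int_0^R\length\bigl(Z\cap S(z,t)\bigr)\,dt
\leq\area(Z\cap B_i)\leq\area(S_i)<R^2.
\]
Hence~$\length(Z\cap S(z,t))<2t$ for some~$t\in(0,R)$.  By
Proposition~\ref{prop:two}, the set~$Z$ is a union of two liftable
sets.  So~$M$ is a union of three, a contradiction.
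\end{proof}

\section{Almost minimal complexes}

The hypothesis of Theorem~\ref{thm:min} compares~$X$ with other
complexes, so here we must construct a competitor.  We use the surgery
of~\cite{KKSSW}, with the round caps suggested there.  Our only change
of substance is the choice of the level at which to cut, which
removes~$\varepsilon$ from the estimate.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Suppose the bound fails at a radius~$\rho\leq s/2$, and
choose~$R<\rho$ with~$\area B(x,\rho)<R^2/2$.  Approximate the metric
by a piecewise flat one, whose distance~$d'$
satisfies~$\frac R\rho d\leq d'\leq d$, and put~$f=d'(x,\cdot)$.  Each
level of~$f$ is a finite union of circular arcs and points, and the
corresponding sublevel and superlevel sets are subcomplexes of a
subdivision of~$X$ \cite[Theorem~6.1 and Corollary~6.8]{KRS}.  We
continue to measure everything in the original metric.  Thus~$f$
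is~$1$--Lipschitz, and~$\{f<R\}\subset B(x,\rho)$.

\emph{The level.}  The function~$h(t)=(2\area\{f<t\})^{1/2}$ is
nondecreasing, with~$h(0)=0$ and~$h(R)<R$.  Let~$t_0$ be the
largest~$t\leq R$ with $h(t)\geq t$.  On~$(t_0,R)$ we have~$h(t)<t$.
Since~$h(R)-h(t_0)<R-t_0$, we also have~$h'<1$ on a subset
of~$(t_0,R)$ of positive measure.  The coarea formula
gives~$\length f^{-1}(t)\leq h(t)h'(t)$ almost everywhere.  We can
therefore fix~$t\in(0,R)$ such that the length~$L$ of the
graph~$\Gamma=f^{-1}(t)$ satisfies
\[
L\leq h(t)<t.
\]
The set~$D=\{f\leq t\}$ is connected and liftable, so we may choose
the classifying map to be constant on~$D$.

\emph{The competitor.}  Let~$\Gamma_1,\dots,\Gamma_m$ be the
components of~$\Gamma$.  Form~$Y$ from~$\{f\geq t\}$ by capping
each~$\Gamma_j$ with a cone carrying the metric
\[
du^2+\cos^2(\pi u/L)\,d\theta^2,\qquad 0\leq u\leq L/2,
\]
where~$\theta$ is arclength on~$\Gamma_j$.  (A one-point component is
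its own cap.)  The caps have total area~$L^2/\pi\leq h(t)^2/2$, so
$\area(Y)\leq\area(X)$.

The caps create no shortcuts.  Indeed, consider a path in a cap with
both ends on~$\Gamma_j$.  If it meets the apex, it has length at
least~$L$.  Otherwise, let~$\ell$ be the length of its projection
to~$\Gamma_j$.  Developing the path on a round sphere of
radius~$L/\pi$ shows that its length is at least~$\min(\ell,L)$.  In
both cases its ends are joined in~$\Gamma_j$ by a path which is no
longer.  Extend the classifying map from~$\{f\geq t\}$ to~$Y$ by
making it constant on the caps.  The components~$Y_1,\dots,Y_q$ of~$Y$
then have relative systole at least~$s$.  Each of them contains a cap,
so~$q\leq m$.

\emph{The Betti number.}  Form~$W$ from~$Y$ by joining a new vertex to
each apex by an edge.  The caps and the new edges form a contractible
subcomplex.  Collapsing it gives a homotopy equivalence~$W\to X/D$.
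Since~$D$ is connected,
\[
b_1(X)\geq b_1(X/D)=b_1(Y_1)+\dots+b_1(Y_q)+m-q.
\]
Some~$Y_i$ is essential.  Otherwise, as~$W\setminus Y$ is
one-dimensional, the map~$W\simeq X/D\to K(G,1)$ would deform into
the~$1$--skeleton, and so would the classifying map of~$X$.  The
systolic area of this~$Y_i$ is at most that of~$X$.  By
minimality,~$b_1(Y_i)\geq b_1(X)$, and hence~$m=q$.  In other words,
each component of~$\{f\geq t\}$ contains exactly one~$\Gamma_j$.

Now lift the systolic loop through~$x$ to a path in~$\wt X$.  It runs
from one lift of~$D$ to another.  So it contains an arc which joins
two different lifts of~$D$ and whose interior avoids~$p^{-1}(D)$.  The
projection of this arc lies in~$\{f\geq t\}$ and has length at
most~$s-2t$.  Its ends lie on~$\Gamma$, hence on the same~$\Gamma_j$.
Joining them within~$\Gamma_j\subset D$ produces a loop with
nontrivial image under~$\phi$, of length at most~$s-2t+L<s$.  This
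contradiction completes the proof.
\end{proof}

\end{document}
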